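\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,a4,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Reconstruction by least squares]{A least squares reconstruction of a potential for the biharmonic operator on transversally anisotropic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of L.~Yan: on a conformally transversally anisotropic manifold whose transversal ray transform is constructively invertible, a continuous potential $q$ can be reconstructed from the Dirichlet--to--Neumann map of $\Delta_g^2+q$. The boundary integral equation of the original proof, together with the Green operators and trace theory behind it, is replaced by an orthogonal projection in a weighted $L^2$ space. Complex geometric optics solutions only need to exist, and their boundary traces are never determined.
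\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $(M,g)$ is a compact oriented smooth Riemannian manifold with smooth boundary, $n=\dim M\ge3$, and $\Delta=\Delta_g$. We write $H^k=H^k(M^{\mathrm{int}})$ for the Sobolev spaces and $\nu$ for the outer unit normal. The trace $\gamma u=(u|_{\p M},\p_\nu u|_{\p M})$ maps $H^2$ onto $H^{3/2}(\p M)\times H^{1/2}(\p M)$, with kernel $H^2_0$. The potential $q\in C(M)$ may be complex valued, and is subject to the condition
\begin{itemize}
\item[(A)] $\Delta^2+q:H^2_0\to H^{-2}$ is invertible.
\end{itemize}
Each element of $H^{3/2}(\p M)\times H^{1/2}(\p M)$ is then the trace of exactly one function in
\[
H_q=\{u\in H^2:(\Delta^2+q)u=0\text{ in }M^{\mathrm{int}}\}.
\]
The Dirichlet--to--Neumann map $\Lambda_q$ is the bounded operator from this trace space to its dual given by the bilinear pairing
\begin{equation}\label{eq_DN}
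\langle\Lambda_q\gamma u,\gamma\psi\rangle=\int_M(\Delta u\,\Delta\psi+qu\psi)\,dV,\qquad u\in H_q,\quad\psi\in H^2.
\end{equation}

That $\Lambda_q$ determines $q$ was shown for Euclidean domains in \cite{Ikehata,Isakov}. Uniqueness on manifolds was obtained in \cite{AY,Yan_uniq}, building on the results of \cite{DKSU,DKLS} for the Schr\"odinger operator. The geometric setting is the following.

\begin{defn}
We call $(M,g)$ conformally transversally anisotropic (CTA) when $M\subset\subset\R\times M_0^{\mathrm{int}}$ and $g=c(e\oplus g_0)$. Here $c>0$ is smooth, $e$ is the Euclidean metric on $\R$, and the transversal manifold $(M_0,g_0)$ is compact and smooth, with smooth boundary.
\end{defn}

Reconstruction for the Schr\"odinger operator goes back to Nachman \cite{Nachman} and Novikov \cite{Novikov}. It was extended to partial data in \cite{NS} and to manifolds in \cite{KSU,FKOU}. These works solve an integral equation on the boundary for the traces of complex geometric optics solutions. Yan \cite{Yan} carried the version of this method given in \cite{NS,FKOU} over to $\Delta^2+q$, and hers is the only earlier proof of Theorem \ref{thm_main} that we know of. A recent preprint \cite{CJLT} treats uniqueness for smooth real Schr\"odinger potentials on arbitrary manifolds by other means, which are not used here.

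\begin{defn}
A unit speed geodesic $\sigma:[0,L]\to M_0$ is non-tangential if it meets $\p M_0$ exactly at its endpoints, and does so transversally. The ray transform on $M_0$ is constructively invertible if there is a procedure that recovers every $f\in C(M_0)$ from the integrals $\int_0^Lf(\sigma(t))\,dt$ over all such $\sigma$.
\end{defn}

We give a new proof of the following result, \cite[Theorem 1.4]{Yan}.

\begin{thm}\label{thm_main}
Suppose that $(M,g)$ is a known CTA manifold, and that the ray transform on $(M_0,g_0)$ is constructively invertible. Then every $q\in C(M)$ satisfying \emph{(A)} can be reconstructed from $\Lambda_q$.
\end{thm}

\begin{rem}
The hypothesis on the ray transform holds on simple surfaces \cite{SU}. As noted in \cite{Yan}, the theorem therefore covers bounded smooth domains in $\R^3$.
\end{rem}

The idea of the proof is as follows. Let $v_+$ and $v_-$ be known approximate solutions, of sizes $e^{-\tau x_1}$ and $e^{\tau x_1}$. We wish to find $\int_Mqv_+v_-\,dV$ for large $\tau$. The map $\Lambda_q$ tells us which functions $z$ have the Cauchy data of some element of $H_q$. Among these we minimize
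\[
\tau^2\|e^{\tau x_1}(z-v_+)\|_{L^2}^2+\|e^{\tau x_1}\Delta^2z\|_{L^2}^2,
\]
an expression in which $q$ does not appear. An exact solution close to $v_+$ is a competitor, so the minimum stays bounded as $\tau\to\infty$. The minimizer need not solve the equation. Nevertheless, the symmetry of $\Lambda_q$ gives
\[
\int_Mqv_+v_-\,dV=-\int_M(\Delta^2z)v_-\,dV+\cO(\tau^{-1}).
\]

This argument takes the place of the traces on the maximal domain of $\Delta^2$, the Green and single layer operators, and the boundary integral equation of \cite[Sections 2 and 3]{Yan}. There are two further simplifications. Since harmonic functions are biharmonic, the Gaussian beams for $\Delta^2$ from \cite{Yan_uniq} are not needed. Also, $q|_{\p M}$ is found by compactness, without estimates for oscillating solutions. Apart from textbook analysis, the one result that we quote is the existence of Gaussian beams for the Laplacian on $M_0$, Theorem \ref{thm_beam} below.

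Least squares with Carleman weights are familiar from the quasi-reversibility method \cite{LL,Klibanov}, and solutions of minimal norm are used in \cite{NS} to build a Green operator. We have not found the use made of them in Proposition \ref{prop_LS} in the literature. The Carleman estimate that we need is due to \cite{DKSU}, its iteration follows \cite{KLU}, and the final reduction to the ray transform is that of \cite{DKLS,FKOU}. We include proofs of all three. The word ``constructive'' has the same meaning as in \cite{FKOU,Yan}: the procedure consists of linear problems, orthogonal projections and limits formed from the data. Numerical stability is not addressed.

Section \ref{sec_space} encodes $\Lambda_q$ as a subspace of $L^2(M)\times L^2(M)$, and Section \ref{sec_LS} contains the least squares argument. Theorem \ref{thm_main} is proved in Section \ref{sec_proof}, using the boundary values of $q$ found in Appendix \ref{app}.

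\section{The space $\cG$ and an integral identity}\label{sec_space}

Let $\cG_0$ be the space of pairs $(z,F)\in H^2\times L^2(M)$ such that
\begin{equation}\label{eq_G}
\int_M(\Delta z\,\Delta\psi-F\psi)\,dV=\langle\Lambda_q\gamma z,\gamma\psi\rangle\qquad\text{for all }\psi\in H^2,
\end{equation}
and let $\cG$ be its closure in $L^2(M)\times L^2(M)$. Condition \eqref{eq_G} is the weak way of saying that $F=\Delta^2z$ and that $z$ has the Cauchy data of a solution. It involves only $(M,g)$ and $\Lambda_q$, so $\cG$ is known.

\begin{lem}\label{lem_G}
Let $u\in H_q$. Then $(u,-qu)\in\cG$, and
\begin{equation}\label{eq_identity}
\int_M(F+qz)u\,dV=0\qquad\text{for all }(z,F)\in\cG.
\end{equation}
\end{lem}

\begin{proof}
The first assertion is \eqref{eq_DN}. By continuity, it suffices to prove the second for $(z,F)\in\cG_0$. Taking both functions in \eqref{eq_DN} from $H_q$ shows that $\Lambda_q$ is symmetric. Hence \eqref{eq_G} and \eqref{eq_DN} give
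\[
\int_M(\Delta z\,\Delta u-Fu)\,dV=\langle\Lambda_q\gamma z,\gamma u\rangle=\langle\Lambda_q\gamma u,\gamma z\rangle=\int_M(\Delta u\,\Delta z+quz)\,dV,
\]
which is \eqref{eq_identity}.
\end{proof}

\section{The least squares argument for biharmonic operators}\label{sec_LS}

Write $x=(x_1,x')\in\R\times M_0$. For $\tau\in\R$ put $\|f\|_\tau=\|e^{\tau x_1}f\|_{L^2(M)}$, with inner product $(\cdot,\cdot)_\tau$. Note that $|\int_Mf_1f_2\,dV|\le\|f_1\|_\tau\|f_2\|_{-\tau}$.

Given $\tau>0$ and $v_+\in L^2(M)$, let $(z_\tau,F_\tau)$ be the minimizer of
\begin{equation}\label{eq_J}
J_\tau(z,F)=\tau^2\|z-v_+\|_\tau^2+\|F\|_\tau^2,\qquad(z,F)\in\cG.
\end{equation}
It exists and is unique, being the orthogonal projection of $(v_+,0)$ onto $\cG$ for the equivalent Hilbert norm $(\tau^2\|z\|_\tau^2+\|F\|_\tau^2)^{1/2}$ on $L^2(M)\times L^2(M)$.

The minimizer is computed from the data as follows. By \eqref{eq_G}, $\cG_0$ is the null space of a known bounded operator $H^2\times L^2(M)\to(H^2)'$. Projecting a dense sequence of $H^2\times L^2(M)$ onto this null space gives a dense sequence in $\cG$. The Gram--Schmidt process for the norm above turns it into an orthonormal basis $(z^j,F^j)$ of $\cG$, and then $F_\tau=\tau^2\sum_j(v_+,z^j)_\tau F^j$.

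\begin{prop}\label{prop_LS}
Let $v_\pm\in L^2(M)$ depend on $\tau$, and suppose that for large $\tau$ there exist $u_\pm\in H_q$ with
\begin{equation}\label{eq_hyp}
\|v_\pm\|_{\pm\tau}=\cO(1),\qquad\|u_\pm-v_\pm\|_{\pm\tau}=\cO(\tau^{-1}).
\end{equation}
Then, as $\tau\to\infty$,
\[
\int_Mqv_+v_-\,dV=-\int_MF_\tau v_-\,dV+\cO(\tau^{-1}).
\]
\end{prop}

\begin{proof}
Since $(u_+,-qu_+)\in\cG$, we have $J_\tau(z_\tau,F_\tau)\le J_\tau(u_+,-qu_+)=\cO(1)$. Thus
\[
\|z_\tau-v_+\|_\tau=\cO(\tau^{-1}),\qquad\|F_\tau\|_\tau=\cO(1).
\]
By \eqref{eq_identity} with $u=u_-$,
\[
\int_M(F_\tau+qv_+)v_-\,dV=\int_M(F_\tau+qv_+)(v_--u_-)\,dV+\int_Mq(v_+-z_\tau)u_-\,dV.
\]
In each integral on the right, one factor is $\cO(1)$ and the other is $\cO(\tau^{-1})$, in norms with opposite weights.
\end{proof}

The functions $u_\pm$ serve only to estimate the error. They play no part in computing $F_\tau$.

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

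We use the following result of Dos Santos Ferreira, Kurylev, Lassas and Salo \cite[Theorem 1.4]{DKLS}. The functions in it are Gaussian beams, constructed explicitly from $(M_0,g_0)$.

\begin{thm}\label{thm_beam}
Let $(M_0,g_0)$ be compact and oriented, with smooth boundary. Fix a non-tangential geodesic $\sigma:[0,L]\to M_0$, $\lambda\in\R$ and $K>0$, and put $s=\tau+i\lambda$, $\tau\ge1$. There are $a_s\in C^\infty(M_0)$ such that, as $\tau\to\infty$,
\[
\|a_s\|_{L^2(M_0)}=\cO(1),\qquad\|(\Delta_{g_0}+s^2)a_s\|_{L^2(M_0)}=\cO(\tau^{-K}),
\]
and
\[
\int_{M_0}\psi|a_s|^2\,dV_{g_0}\to\int_0^Le^{-2\lambda t}\psi(\sigma(t))\,dt\qquad\text{for every }\psi\in C(M_0).
\]
\end{thm}

Assume for now that $M_0$ is oriented. Fix $\sigma$ and $\lambda$, take $K=1$, and define the known functions
\begin{equation}\label{eq_v}
v_+=c^{-\frac{n-2}4}e^{-sx_1}a_s(x'),\qquad v_-=c^{-\frac{n-2}4}e^{\overline sx_1}\,\overline{a_s(x')}.
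\end{equation}

\begin{lem}\label{lem_CGO}
For large $\tau$ there exist $u_\pm\in H_q$ such that \eqref{eq_hyp} holds with the functions \eqref{eq_v}.
\end{lem}

\begin{proof}
Choose $T$ with $M\subset\Omega:=(-T,T)\times M_0^{\mathrm{int}}$. Extend $c$ to a smooth positive function on $\R\times M_0$, and extend $q$ by zero. In this proof all norms are taken over $\Omega$. We have the conformal identity
\begin{equation}\label{eq_conf}
c^{\frac{n+2}4}\Delta\big(c^{-\frac{n-2}4}w\big)=(\p_1^2+\Delta_{g_0}+V)w,\qquad V=c^{\frac{n+2}4}\Delta c^{-\frac{n-2}4}\in L^\infty(\Omega).
\end{equation}

We first prove a Carleman estimate, for $\tau$ of either sign. Write
\[
e^{\tau x_1}(\p_1^2+\Delta_{g_0})e^{-\tau x_1}=A-2\tau\p_1,\qquad A=\p_1^2+\Delta_{g_0}+\tau^2.
\]
With respect to $dx_1dV_{g_0}$, the operator $A$ is symmetric, $\p_1$ is antisymmetric, and the two commute. So for $w\in C_0^\infty(\Omega)$, in the $L^2$ norm of this measure,
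\[
\|(A-2\tau\p_1)w\|^2=\|Aw\|^2+4\tau^2\|\p_1w\|^2\ge\tau^2T^{-2}\|w\|^2,
\]
by the Poincar\'e inequality in $x_1$. For large $|\tau|$ we may absorb $V$, and \eqref{eq_conf} gives $|\tau|\,\|\phi\|_\tau\le C\|\Delta\phi\|_\tau$ for $\phi\in C_0^\infty(\Omega)$. Applying this to $\phi$ and to $\Delta\phi$, and absorbing $q$, we obtain
\begin{equation}\label{eq_Carleman}
|\tau|^k\|\phi\|_\tau\le C\|P_k\phi\|_\tau,\qquad P_1=\Delta,\quad P_2=\Delta^2+q.
\end{equation}
Let $f\in L^2(\Omega)$. By \eqref{eq_Carleman} with $-\tau$ in place of $\tau$, the functional $P_k\phi\mapsto\int_\Omega f\phi\,dV$ is well defined, and is bounded by $C|\tau|^{-k}\|f\|_\tau\|P_k\phi\|_{-\tau}$. As $P_k$ is its own transpose, the Hahn--Banach and Riesz theorems give $r\in L^2(\Omega)$ with
\begin{equation}\label{eq_solve}
P_kr=f\ \text{ in }\mathcal D'(\Omega),\qquad\|r\|_\tau\le C|\tau|^{-k}\|f\|_\tau.
\end{equation}

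Now let $\tau>0$ be large. By \eqref{eq_conf},
\[
\Delta v_+=c^{-\frac{n+2}4}e^{-sx_1}(\Delta_{g_0}+s^2+V)a_s,
\]
so both $\|v_+\|_\tau$ and $\|\Delta v_+\|_\tau$ are $\cO(1)$. Using \eqref{eq_solve} twice, we solve
\[
\Delta r_1=-\Delta v_+,\qquad(\Delta^2+q)r_2=-q(v_++r_1),
\]
with $\|r_1\|_\tau=\cO(\tau^{-1})$ and $\|r_2\|_\tau=\cO(\tau^{-2})$. Since $v_++r_1$ is harmonic, $u_+=v_++r_1+r_2$ satisfies $(\Delta^2+q)u_+=0$ in $\Omega$. By interior elliptic regularity $u_+\in H^4_{\mathrm{loc}}(\Omega)$, so its restriction to $M$ lies in $H_q$. The same argument, with $-\overline s$, $\overline{a_s}$ and the norm $\|\cdot\|_{-\tau}$, gives $u_-$.
\end{proof}

We can now reconstruct $q$. Theorem \ref{thm_boundary} provides $q|_{\p M}$. Extend these boundary values to a known function $q_0\in C(M)$, for instance constantly along normals in a collar, multiplied by a cutoff. Let $Q=c(q-q_0)$ on $M$ and $Q=0$ elsewhere. Then $Q$ is continuous and compactly supported on $\R\times M_0$. Put $\widehat Q(\xi,x')=\int_\R e^{-i\xi x_1}Q(x_1,x')\,dx_1$.

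Since $dV=c^{n/2}dx_1dV_{g_0}$, it follows from \eqref{eq_v} that
\[
\int_M(q-q_0)v_+v_-\,dV=\int_{M_0}\widehat Q(2\lambda,x')|a_s(x')|^2\,dV_{g_0}.
\]
By Theorem \ref{thm_beam}, the right hand side converges as $\tau\to\infty$ to
\begin{equation}\label{eq_I}
I(\lambda,\sigma):=\int_0^L\!\!\int_\R e^{-2\lambda(t+ix_1)}Q(x_1,\sigma(t))\,dx_1\,dt.
\end{equation}
Lemma \ref{lem_CGO} and Proposition \ref{prop_LS} therefore give the reconstruction formula
\begin{equation}\label{eq_formula}
I(\lambda,\sigma)=-\lim_{\tau\to\infty}\int_M(F_\tau+q_0v_+)v_-\,dV.
\end{equation}
Its right hand side is computed from the data, for every $\lambda\in\R$ and every non-tangential geodesic $\sigma$.

If $M_0$ is not orientable, the orientation of $M$ lifts $M$ isometrically into $\R\times\widetilde M_0$, where $\widetilde M_0$ is the orientation double cover. We apply \eqref{eq_formula} there to the two lifts of $\sigma$ and add the results. This again yields \eqref{eq_I}.

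It remains to recover $Q$ from $I$. Consider the moments
\[
m_j(x')=\int_\R(ix_1)^jQ(x_1,x')\,dx_1,\qquad j=0,1,2,\dots,
\]
which belong to $C(M_0)$. Differentiating \eqref{eq_I} $k$ times at $\lambda=0$ and expanding $(t+ix_1)^k$, we get
\[
\int_0^Lm_k(\sigma(t))\,dt=\Big(-\frac12\p_\lambda\Big)^kI(0,\sigma)-\sum_{j<k}\binom kj\int_0^Lt^{k-j}m_j(\sigma(t))\,dt.
\]
Thus the ray transform of $m_k$ is known as soon as the $m_j$ with $j<k$ are. By hypothesis, we can reconstruct $m_0,m_1,m_2,\dots$ in turn. Since $Q$ has compact support,
\[
\widehat Q(\xi,x')=\sum_{j=0}^\infty\frac{(-\xi)^j}{j!}\,m_j(x'),\qquad\xi\in\R.
\]
Fourier inversion gives $Q$, and finally $q=q_0+Q/c$ on $M$. Theorem \ref{thm_main} is proved.\qed

\appendix

\section{Boundary values of a continuous potential}\label{app}

Boundary determination by concentrating solutions goes back to \cite{KV}. In \cite{FKOU,Yan} it is carried out with the explicit oscillating functions of \cite{Brown}. We only need the $L^2$ mass to concentrate, and this can be arranged by compactness, in the spirit of the localized potentials of \cite{Gebauer}.

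\begin{thm}\label{thm_boundary}
Let $q\in C(M)$ satisfy \emph{(A)}, and let $x_0\in\p M$. One can construct from $(M,g)$ real harmonic functions $v_k\in C^\infty(M)$ such that
\[
q(x_0)=\lim_{k\to\infty}\langle\Lambda_q\gamma v_k,\gamma v_k\rangle.
\]
\end{thm}

\begin{proof}
Let $B_r\subset M$ be the ball of radius $r$ about $x_0$. Fix $k$, and choose a real $\chi\in C^\infty(M)$ with $\chi=0$ on $B_{1/k}$ and $\chi=1$ outside $B_{2/k}$. Take a linearly independent sequence of real functions in $C_0^\infty(\p M\cap B_{1/k})$, extend them harmonically to $M$, and orthonormalize the extensions in $L^2(M)$. Call the result $e_1,e_2,\dots$.

Each $\chi e_j$ vanishes on $\p M$. Multiplying $\Delta e_j=0$ by $\chi^2e_j$ and integrating by parts gives
\[
\int_M|\nabla(\chi e_j)|^2\,dV=\int_M|\nabla\chi|^2e_j^2\,dV\le\|\nabla\chi\|_{L^\infty}^2.
\]
So $\chi e_j$ is bounded in $H^1$. It tends weakly to zero in $L^2(M)$, because the $e_j$ are orthonormal. By Rellich's theorem, $\|\chi e_j\|_{L^2(M)}\to0$. Let $v_k$ be the first $e_j$ with $\|\chi e_j\|_{L^2(M)}\le1/k$. Then
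\[
\|v_k\|_{L^2(M)}=1,\qquad\|v_k\|_{L^2(M\setminus B_{2/k})}\le1/k.
\]
Consequently, as $k\to\infty$, we have $\int_Mqv_k^2\,dV\to q(x_0)$, and $v_k\to0$ weakly in $L^2(M)$.

By (A), the inverse $R$ of $\Delta^2+q$ maps $L^2(M)$ boundedly into $H^2_0$, so it is compact on $L^2(M)$. Hence $\|R(qv_k)\|_{L^2(M)}\to0$. The function $u_k=v_k-R(qv_k)$ belongs to $H_q$, and $\gamma u_k=\gamma v_k$. Since $\Delta v_k=0$, \eqref{eq_DN} gives
\[
\langle\Lambda_q\gamma v_k,\gamma v_k\rangle=\int_Mqu_kv_k\,dV=\int_Mqv_k^2\,dV+o(1)\to q(x_0).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} Y. Assylbekov, Y. Yang, \emph{Determining the first order perturbation of a polyharmonic operator on admissible manifolds}, J. Differential Equations \textbf{262} (2017), 590--614.

\bibitem{Brown} R. Brown, \emph{Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result}, J. Inverse Ill-Posed Probl. \textbf{9} (2001), 567--574.

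\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu, L. Tao, \emph{Determining Schr\"odinger potentials on Riemannian manifolds}, preprint (2026), arXiv:2609.18711.

\bibitem{DKSU} D. Dos Santos Ferreira, C. Kenig, M. Salo, G. Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. \textbf{178} (2009), 119--171.

\bibitem{DKLS} D. Dos Santos Ferreira, Y. Kurylev, M. Lassas, M. Salo, \emph{The Calder\'on problem in transversally anisotropic geometries}, J. Eur. Math. Soc. \textbf{18} (2016), 2579--2626. Numbering as in arXiv:1305.1273.

\bibitem{FKOU} A. Feizmohammadi, K. Krupchyk, L. Oksanen, G. Uhlmann, \emph{Reconstruction in the Calder\'on problem on conformally transversally anisotropic manifolds}, J. Funct. Anal. \textbf{281} (2021), 109191.

\bibitem{Gebauer} B. Gebauer, \emph{Localized potentials in electrical impedance tomography}, Inverse Probl. Imaging \textbf{2} (2008), 251--269.

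\bibitem{Ikehata} M. Ikehata, \emph{A special Green's function for the biharmonic operator and its application to an inverse boundary value problem}, Comput. Math. Appl. \textbf{22} (1991), 53--66.

\bibitem{Isakov} V. Isakov, \emph{Completeness of products of solutions and some inverse problems for PDE}, J. Differential Equations \textbf{92} (1991), 305--316.

\bibitem{KSU} C. Kenig, M. Salo, G. Uhlmann, \emph{Reconstructions from boundary measurements on admissible manifolds}, Inverse Probl. Imaging \textbf{5} (2011), 859--877.

\bibitem{Klibanov} M. Klibanov, \emph{Carleman estimates for the regularization of ill-posed Cauchy problems}, Appl. Numer. Math. \textbf{94} (2015), 46--74.

\bibitem{KV} R. Kohn, M. Vogelius, \emph{Determining conductivity by boundary measurements}, Comm. Pure Appl. Math. \textbf{37} (1984), 289--298.

\bibitem{KLU} K. Krupchyk, M. Lassas, G. Uhlmann, \emph{Determining a first order perturbation of the biharmonic operator by partial boundary measurements}, J. Funct. Anal. \textbf{262} (2012), 1781--1801.

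\bibitem{LL} R. Latt\`es, J.-L. Lions, \emph{M\'ethode de quasi-r\'eversibilit\'e et applications}, Dunod, Paris, 1967.

\bibitem{Nachman} A. Nachman, \emph{Reconstructions from boundary measurements}, Ann. of Math. \textbf{128} (1988), 531--576.

\bibitem{NS} A. Nachman, B. Street, \emph{Reconstruction in the Calder\'on problem with partial data}, Comm. Partial Differential Equations \textbf{35} (2010), 375--390.

\bibitem{Novikov} R. Novikov, \emph{A multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. \textbf{22} (1988), 263--272.

\bibitem{SU} M. Salo, G. Uhlmann, \emph{The attenuated ray transform on simple surfaces}, J. Differential Geom. \textbf{88} (2011), 161--187.

\bibitem{Yan_uniq} L. Yan, \emph{Inverse boundary problems for biharmonic operators in transversally anisotropic geometries}, arXiv:2012.14273.

\bibitem{Yan} L. Yan, \emph{Reconstructing a potential perturbation of the biharmonic operator on transversally anisotropic manifolds}, arXiv:2109.07712.

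\end{thebibliography}

\end{document}
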